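\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal{M}}

\title{A short proof of the query complexity of\\ cake cutting with unequal shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cake is to be divided among $n$ players whose integer demands add up to $D$, so that everybody receives at least her demand by her own measure. Cseh and Fleiner proved that this takes $\Theta(n\log D)$ queries in the worst case, even for very general cakes and queries.

We give a shorter proof of their theorem. For the lower bound, their explicit adversary is replaced by one observation: for each small piece, the answers that leave this piece possibly cheap form an interval, and any two of these intervals meet. This also raises the bound from $(n-1)\log_3 D$ to $(n-1)\log_2 D$ and shows that the Even--Paz protocol is exactly optimal for equal shares. For the upper bound $2(n-1)\lceil\log_2 D\rceil$, we run their protocol with plain cut queries and without rescaling, so that its analysis becomes a count of tokens.
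\end{abstract}

\section{Introduction}

Proportional cake cutting asks for a partition of a divisible good among $n$ players who disagree about the value of its parts. Every player has a demand, and she is satisfied if her part is worth at least this much to her. A protocol learns about the players only through queries. It may ask a player for the value of a piece, or ask her where a moving knife should stop in order to cut off a prescribed value. Its cost is the number of queries.

Suppose that the demands are positive integers with sum $D$, and that the cake is worth $D$ to everyone. The case $D=n$ is that of \emph{equal shares}. For \emph{unequal shares}, Cseh and Fleiner~\cite{CF} showed that $\Theta(n\log D)$ queries are necessary and sufficient in the worst case. Our aim is a proof of this theorem, in its full generality, that can be checked in a few minutes.

\subsection{Related work}

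\noindent\textbf{Equal shares.} The Last Diminisher protocol of Banach and Knaster~\cite{Ste} takes $O(n^2)$ queries. Even and Paz~\cite{EvP} reduced this to $O(n\log n)$ by cutting at the median of the players' marks and recursing on both sides. Arndt, Im, Moseley and Pruhs~\cite{AIMP} recently showed that $O(n)$ cut queries suffice if evaluations are free. They also point out that the Even--Paz protocol needs no evaluations, and they call its invariant the abundance condition. We use the same invariant.

\smallskip\noindent\textbf{Unequal shares.} Robertson and Webb~\cite{RW} describe the cloning of players and the two-player Cut Near-Halves protocol. The protocol of Cseh and Fleiner~\cite{CF} serves $n$ players with at most $2(n-1)\lceil\log_2D\rceil$ queries.

\smallskip\noindent\textbf{Irrational demands.} Finite protocols are due to Barbanel~\cite{Bar}, Shishido and Zeng~\cite{SZ}, Cseh and Fleiner~\cite{CF}, and Jank\'o and Jo\'o~\cite{JJ}. Brandl and Mackenzie~\cite{BM} proved that no such protocol is bounded.

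\smallskip\noindent\textbf{Lower bounds.} For equal shares, Woeginger and Sgall~\cite{WS} proved an $\Omega(n\log n)$ bound when the allocated pieces must be intervals, and Arndt, Pruhs and Tran~\cite{APT} extended it to randomized protocols. Edmonds and Pruhs~\cite{EdP} allowed disconnected pieces for deterministic protocols. They introduced the reduction to a single player who must be given a thin but valuable piece. For unequal shares, the only proof of the $\Omega(n\log D)$ bound that we know is the one in~\cite{CF}, which follows the same plan. The bound of~\cite{BM} is incomparable with it: it is doubly logarithmic, but it applies to every demand vector in lowest terms.

\subsection{Our contribution}

Let $T(n,D)$ be the number of queries that the best deterministic protocol needs for the worst demands and measures. We prove that for all $2\le n\le D$,
\[
(n-1)\log_2D\;\le\;T(n,D)\;\le\;2(n-1)\lceil\log_2D\rceil ,
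\]
both on the interval and in the general model of~\cite{CF}. Section~\ref{sec:prel} defines the model, and Section~\ref{sec:known} recalls the original proof for comparison.

Section~\ref{sec:protocol} proves the upper bound. The protocol is that of Cseh and Fleiner with a small change, and our contribution there is only the shorter analysis.

Section~\ref{sec:lower} proves the lower bound and contains the new idea, Lemma~\ref{le:key}. The adversary builds no measure and keeps no partition of the cake. A good answer exists because pairwise intersecting compact intervals have a common point. This is Helly's theorem on the line, and our use of it is modelled on the classical proof of the centerpoint theorem~\cite{Rado}. The step from one player to $n$ players is taken from~\cite{EdP,CF}. Apart from elementary analysis, we rely only on Tychonoff's theorem, in the form that any product of compact intervals is compact.

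The paper~\cite{CF} also has a separate result on irrational demands. For completeness, Section~\ref{sec:irr} derives it by the argument of Jank\'o and Jo\'o, for which we claim no novelty.

\section{Preliminaries}\label{sec:prel}

We work in the general model of~\cite{CF} from the start. The \emph{cake} is a measurable set $X\subseteq\mathbb R^k$ of finite positive Lebesgue measure, and a \emph{piece} is a measurable subset of~$X$. The players are $P_1,\dots,P_n$. Player $P_i$ has a known positive integer \emph{demand} $d_i$ and an unknown absolutely continuous measure $\mu_i$ with
\[
\mu_i(X)=D:=d_1+\dots+d_n .
\]
We write $\lambda$ for Lebesgue measure, scaled so that $\lambda(X)=D$, and call $\lambda(Y)$ the \emph{volume} of~$Y$.

\begin{definition}
A partition of $X$ into pieces $X_1,\dots,X_n$ is a \emph{proportional division} if $\mu_i(X_i)\ge d_i$ for every~$i$.
\end{definition}

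A \emph{knife} on a piece $I$ is an increasing family of pieces $f(x)\subseteq I$, for $0\le x\le\lambda(I)$, with $\lambda(f(x))=x$. Every piece has a knife: sweep a hyperplane across it. By absolute continuity, $\mu_i(f(x))$ rises continuously from $0$ to $\mu_i(I)$. The queries are as follows.
\begin{itemize}
\item An \emph{eval query} $(P_i,I)$ is answered by $\mu_i(I)$.
\item A \emph{cut query} $(P_i,I,f,\alpha)$, where $0\le\alpha\le D$, is answered by a \emph{mark} $x$ with $\mu_i(f(x))=\alpha$, or by an error message if $\mu_i(I)<\alpha$.
\item A \emph{proportional cut query} $(P_i,I,f,\rho)$, where $0\le\rho\le1$, is answered by a mark $x$ with $\mu_i(f(x))=\rho\,\mu_i(I)$.
\end{itemize}
The Robertson--Webb model, as used in~\cite{EdP}, has only the first two kinds of query. There $X$ is an interval, queries concern subintervals, knives move from left to right, and each player receives a finite union of intervals. On an interval cake our protocol stays within this model. Our lower bound allows all three kinds of query at unit cost, with arbitrary pieces and knives. All protocols are deterministic.

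\section{The known proof}\label{sec:known}

We refer to the arXiv version of~\cite{CF}. Its protocol asks proportional cut queries and rescales every measure in each recursive call. The number of queries is bounded by a recurrence in $n$ and $D$, whose base case is the analysis of Cut Near-Halves. The general cake is treated afterwards.

Most of the work lies in the lower bound. The adversary maintains the partition of the cake generated by the queries, with a value for each cell. It updates this information by a procedure of some forty lines, which has one set of rules for eval queries and two rounds of rules for cut queries. A case analysis then shows that the cells of positive value shrink by a factor of at most $3$ per query. The argument below needs neither the cells nor the rules, and it has the factor $2$ in place of~$3$.

\section{The protocol}\label{sec:protocol}

Player $P_i$ owns $d_i$ tokens, and at first all $D$ tokens lie on~$X$. The \emph{claimants} of a piece are the owners of the tokens on it. A piece is \emph{contested} if it has at least two claimants.

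\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Division by tokens}

\smallskip
In each round, split every contested piece $Y$ as follows. Let $m$ be the number of tokens on $Y$, and let $f$ be a knife on~$Y$.
\begin{enumerate}
\item Ask each claimant $P_i$ for a mark $x_i$ with $\mu_i(f(x_i))=\lfloor m/2\rfloor$.
\item Line up the $m$ tokens in increasing order of their owners' marks, keeping the tokens of each owner together. Let $x$ be the mark of the owner of token number $\lfloor m/2\rfloor$.
\item Put the first $\lfloor m/2\rfloor$ tokens on $f(x)$ and the others on $Y\setminus f(x)$.
\end{enumerate}
When no piece is contested, give each piece to its claimant.}}
\end{center}

\begin{example}
With demands $2,4,1$, all three players first mark the value~$3$. If $x_3<x_2<x_1$, then the owners of the tokens in the line are $3,2,2\mid 2,2,1,1$, and the cake is cut at~$x_2$. Only $P_2$ has tokens on both sides.
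\end{example}

\begin{theorem}\label{th:upper}
The protocol finds a proportional division with at most $2(n-1)\lceil\log_2D\rceil$ cut queries and no other queries.
\end{theorem}

\begin{proof}
We claim that \emph{a piece carrying $m$ tokens is worth at least $m$ to each of its claimants}. This is true at the start, and it guarantees that the marks in step~1 exist. It is also preserved by a split. A claimant $P_i$ of $f(x)$ has $x_i\le x$, so $\mu_i(f(x))\ge\lfloor m/2\rfloor$. A claimant $P_i$ of $Y\setminus f(x)$ has $x_i\ge x$, so $\mu_i(Y\setminus f(x))\ge m-\lfloor m/2\rfloor$. In the end, the pieces given to $P_i$ carry her $d_i$ tokens, so the division is proportional.

A piece with at most $2^j$ tokens splits into pieces with at most $2^{j-1}$ tokens. Hence there are at most $\lceil\log_2D\rceil$ rounds. Let $c(Y)$ be the number of claimants of~$Y$. In a split, at most one player has tokens on both sides, so the sum of $c(Y)-1$ over all current pieces never increases from its initial value $n-1$. A contested piece costs $c(Y)\le2(c(Y)-1)$ queries. Thus a round costs at most $2(n-1)$ queries.
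\end{proof}

\section{The lower bound}\label{sec:lower}

In Section~\ref{sec:single} we show that after $q$ queries to a player, a protocol cannot be sure to satisfy her with a piece of volume noticeably below $D/2^q$. In Section~\ref{sec:many} we add up these volumes.

\subsection{The single-player problem}\label{sec:single}

Fix $0<\varepsilon\le 1/(2D)$. The player's measure will come from the convex set $\M$ of all measures $\mu$ with $\mu(X)=D$ and
\[
\varepsilon\lambda(Y)\le\mu(Y)\le\lambda(Y)/\varepsilon\qquad\text{for every piece }Y .
\]
We view $\M$ as a subset of the product of the intervals $[\varepsilon\lambda(Y),\lambda(Y)/\varepsilon]$ over all pieces $Y$, so each map $\mu\mapsto\mu(Y)$ is continuous. The condition $\mu(X)=D$ and finite additivity are closed conditions, and countable additivity follows from them and the bound $\mu\le\lambda/\varepsilon$. By Tychonoff's theorem, $\M$ is compact.

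To dispose of error messages, we let the knife of a cut query move on through $X\setminus I$ after it has swept~$I$. The mark on this longer knife determines the original answer, which is an error exactly when the mark exceeds $\lambda(I)$. So we may assume that $I=X$ in every cut query.

\begin{lemma}\label{le:answer}
The answer to any query is a continuous function $a\colon\M\to\mathbb R$ whose level sets are convex.
\end{lemma}

\begin{proof}
This is clear for an eval query. For a cut query, $\mu(f(x))$ is strictly increasing in $x$ because $\mu\ge\varepsilon\lambda$. So the mark $a(\mu)$ is unique, and it is less than, equal to, or greater than $x$ according as $\mu(f(x))$ is greater than, equal to, or less than~$\alpha$. Hence the sets $\{a<x\}$ and $\{a>x\}$ are open, and $\{a=x\}$ is convex. For a proportional cut query, replace $\alpha$ by $\rho\,\mu(I)$.
\end{proof}

\begin{lemma}\label{le:key}
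An adversary can answer for the player in such a way that, for every $q\ge0$, the following holds after $q$ queries. For each piece $Z$ with $\lambda(Z)\le(1-\varepsilon)D/2^q$, some $\mu\in\M$ agrees with all the answers and has $\mu(Z)\le\frac12$.
\end{lemma}

\begin{proof}
For $q=0$, let $\mu$ have density $\varepsilon$ on $Z$ and the constant density on $X\setminus Z$ that makes $\mu(X)=D$. This constant lies in $[1,1/\varepsilon]$, because $\lambda(X\setminus Z)\ge\varepsilon D$. So $\mu\in\M$, and $\mu(Z)\le\varepsilon D\le\frac12$.

Suppose that the statement holds after $q$ queries, and put $t=(1-\varepsilon)D/2^q$. Let $K$ be the set of measures in $\M$ that agree with the answers so far. By Lemma~\ref{le:answer}, $K$ is compact and convex. Let $a$ be the answer function of the next query. For a piece $Z$ of volume at most $t$, put
\[
J(Z)=\bigl\{a(\mu):\ \mu\in K,\ \mu(Z)\le\tfrac12\bigr\}.
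\]
This set is nonempty by hypothesis. It is a continuous image of a compact convex set, so it is a compact interval. If $Z$ and $Z'$ both have volume at most $t/2$, then
\[
J(Z)\cap J(Z')\supseteq J(Z\cup Z')\ne\emptyset .
\]
Thus the intervals $J(Z)$ with $\lambda(Z)\le t/2$ meet pairwise, and the supremum $v$ of their left endpoints lies in all of them. The adversary answers~$v$. That $v\in J(Z)$ for all these $Z$ is precisely the statement for $q+1$.
\end{proof}

\subsection{The $n$-player problem}\label{sec:many}

As in~\cite{CF}, some players are given the measure $\lambda$, which confines the others to a small part of the cake.

\begin{theorem}\label{th:lower}
Fix the demands, and let $H$ be a set of $h\ge1$ players with total demand~$d$. Every protocol for proportional division asks at least $h\log_2(hD/d)$ queries in the worst case. In particular, $T(n,D)\ge(n-1)\log_2D$.
\end{theorem}

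\begin{proof}
Consider a protocol that never asks more than $Q$ queries. The players outside $H$ answer according to $\lambda$, and each player in $H$ answers as in Lemma~\ref{le:key}. Taking $Z=\emptyset$ in the lemma shows that the answers always agree with some instance. So the protocol stops within $Q$ queries, and its output $X_1,\dots,X_n$ is proportional for every instance that agrees with the answers.

Let $q_i$ be the number of queries put to~$P_i$. If $P_i\in H$, then $\lambda(X_i)>(1-\varepsilon)D/2^{q_i}$, since otherwise her piece could be worth at most $\frac12<d_i$. The players outside $H$ take up a volume of at least $D-d$, which leaves at most $d$ for~$H$. Therefore
\begin{equation}\label{eq:kraft}
\sum_{P_i\in H}2^{-q_i}\le\frac{d}{(1-\varepsilon)D}.
\end{equation}
By the inequality of arithmetic and geometric means, the left side is at least $h\,2^{-Q/h}$. Letting $\varepsilon\to0$ gives $Q\ge h\log_2(hD/d)$.

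For the last claim, take the demands $1,\dots,1,D-n+1$, and let $H$ consist of the first $n-1$ players, so that $h=d=n-1$.
\end{proof}

Theorems~\ref{th:upper} and~\ref{th:lower} together prove that $T(n,D)=\Theta(n\log D)$. The general bound $h\log_2(hD/d)$ is the refined estimate of~\cite{CF} with base $2$ in place of base~$3$. No smaller base is possible, because for equal shares the argument is exact. In that case the protocol of Section~\ref{sec:protocol} is the Even--Paz protocol.

\begin{corollary}
Let $n\ge2$ and $r=\lceil\log_2n\rceil$. Then $T(n,n)=n(r+1)-2^r$, and the Even--Paz protocol attains this value.
\end{corollary}

\begin{proof}
Since $2^j\ge j+1$ for every integer $j$, we have $q_i\ge r+1-2^{r-q_i}$. Sum this over all players, apply~\eqref{eq:kraft} with $d=D$, and let $\varepsilon\to0$ to get $Q\ge n(r+1)-2^r$. In the protocol, each of the first $r-1$ rounds costs $n$ queries. They leave $2^{r-1}$ pieces with one or two tokens each, so the last round costs $2(n-2^{r-1})$ queries. The total is $n(r+1)-2^r$.
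\end{proof}

\section{Irrational demands}\label{sec:irr}

Cseh and Fleiner reduce a problem with positive real demands to at most $n-1$ problems with rational demands. Jank\'o and Jo\'o showed that one such problem is enough. The following is their Algorithm~I in our notation.

\begin{theorem}[\cite{CF,JJ}]
For positive real demands, a proportional division can be found with finitely many queries, using the protocol of Section~\ref{sec:protocol} at most once.
\end{theorem}

\begin{proof}
We use induction on $n$, assuming only that every player values the piece $Y$ to be divided at least at the total demand~$D$. A single player takes all of~$Y$. Otherwise, let $d_1$ be the smallest demand. Everybody marks the value $d_1$ on a common knife on $Y$, and we cut off the piece $A$ up to the earliest mark. Then $Y'=Y\setminus A$ is worth at least $D-d_1>0$ to everybody. Ask $P_1$ to evaluate~$A$. If $\mu_1(A)=d_1$, give $A$ to her and divide $Y'$ among the others by induction.

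If $\mu_1(A)<d_1$, give $A$ to a player who made the earliest mark, and lower that player's demand by~$d_1$. The new demands $d_i'\ge0$ add up to $D-d_1$. Since $d_1'>0$ and $\mu_1(Y')>D-d_1$, we have $\sum_i d_i'/\mu_i(Y')<1$. After asking for the values $\mu_i(Y')$, we can therefore choose positive integers $t_i$, with sum $N$, such that $t_i/N\ge d_i'/\mu_i(Y')$ for all~$i$. Apply Theorem~\ref{th:upper} to $Y'$ with the demands $t_i$ and the measures $N\mu_i/\mu_i(Y')$. It gives $P_i$ a further value of at least $t_i\mu_i(Y')/N\ge d_i'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIMP} S.~Arndt, S.~Im, B.~Moseley and K.~Pruhs. No, cake cutting really is a piece of cake. arXiv:2606.07238, 2026.

\bibitem{APT} S.~Arndt, K.~Pruhs and T.~Tran. An $\Omega(n\log n)$ randomized lower bound for cutting a cake into proportionally fair pieces. arXiv:2605.21829, 2026.

\bibitem{Bar} J.~B. Barbanel. Game-theoretic algorithms for fair and strongly fair cake division with entitlements. \emph{Colloquium Mathematicum} 69, 1995.

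\bibitem{BM} F.~Brandl and A.~Mackenzie. Dividing a cake for the irrationally entitled. arXiv:2508.09004, 2025.

\bibitem{CF} \'A.~Cseh and T.~Fleiner. The complexity of cake cutting with unequal shares. arXiv:1709.03152, 2017. Journal version in \emph{ACM Transactions on Algorithms} 16(3), 2020.

\bibitem{EdP} J.~Edmonds and K.~Pruhs. Cake cutting really is not a piece of cake. \emph{ACM Transactions on Algorithms} 7(4), Article 51, 2011.

\bibitem{EvP} S.~Even and A.~Paz. A note on cake cutting. \emph{Discrete Applied Mathematics} 7:285--296, 1984.

\bibitem{JJ} Zs.~Jank\'o and A.~Jo\'o. Cutting a cake for infinitely many guests. arXiv:2109.05269, 2021.

\bibitem{Rado} R.~Rado. A theorem on general measure. \emph{Journal of the London Mathematical Society} 21:291--300, 1946.

\bibitem{RW} J.~Robertson and W.~Webb. \emph{Cake-Cutting Algorithms: Be Fair If You Can}. A~K Peters, 1998.

\bibitem{SZ} H.~Shishido and D.-Z. Zeng. Mark-choose-cut algorithms for fair and strongly fair division. \emph{Group Decision and Negotiation} 8:125--137, 1999.

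\bibitem{Ste} H.~Steinhaus. The problem of fair division. \emph{Econometrica} 16:101--104, 1948.

\bibitem{WS} G.~J. Woeginger and J.~Sgall. On the complexity of cake cutting. \emph{Discrete Optimization} 4:213--220, 2007.

\end{thebibliography}

\end{document}
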